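# Characters of symmetric groups and Lassalle's positivity conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerov polynomials express normalized characters of the symmetric groups in terms of free cumulants. Dołęga, Féray and Śniady showed that their coefficients count certain factorizations of a cycle, and so are nonnegative. Lassalle conjectured two stronger forms of this positivity. We prove both, in every genus, by giving a formula with nonnegative coefficients for each homogeneous part of a Kerov polynomial below the leading one. The main tools are the Frobenius formula, Faber polynomials and a Wiener–Hopf factorization.

## 1. Introduction

### 1.1. Normalized characters and free cumulants

We write $(a)_j=a(a-1)\cdots(a-j+1)$. Let $\lambda$ be a Young diagram with $N$ boxes and let $\chi^\lambda$ be the corresponding irreducible character of $\mathfrak S(N)$. The *normalized character* on a cycle of length $k\le N$ is
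$$\Sigma_k^\lambda=(N)_k\,\frac{\chi^\lambda\big((1,2,\dots,k)\big)}{\chi^\lambda(\mathrm{id})},$$
and $\Sigma_k^\lambda=0$ for $k>N$. If $s\lambda$ denotes the diagram dilated by a factor $s$, the *free cumulants* of $\lambda$ are the limits
$$R_{k+1}^\lambda=\lim_{s\to\infty}s^{-k-1}\,\Sigma_k^{s\lambda},\qquad k\ge1 .$$

### 1.2. Kerov polynomials and their genus expansion

There is a polynomial $K_k$, independent of $\lambda$, such that $\Sigma_k=K_k(R_2,R_3,\dots)$. It is called the *Kerov polynomial* [Bia03]. For instance,
$$K_3=R_4+R_2,\qquad K_4=R_5+5R_3,\qquad K_5=R_6+15R_4+5R_2^2+8R_2 .$$
Give $R_j$ degree $j$ and let $K_{k,n}$ be the part of $K_k$ of degree $n$. Then
$$K_k=R_{k+1}+\sum_{g\ge1}K_{k,k+1-2g},$$
where $g$ is called the *genus*.

We call a polynomial or a formal series *nonnegative* if all its coefficients are nonnegative rational numbers. Kerov conjectured that $K_k$ is nonnegative, and Féray [Fér09] proved it. Dołęga, Féray and Śniady [DFŚ09, DFŚ10] then identified each coefficient as a number of factorizations $\sigma_1\sigma_2=(1,\dots,k)$, with the cycles of $\sigma_2$ colored subject to a strict form of Hall's marriage condition.

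### 1.3. How positive are Kerov polynomials?

Following Goulden and Rattan [GR07] and Lassalle [Las08], define $C_j$ and $Q_j$ by
$$C(w)=\sum_{j\ge0}C_jw^j=\frac1{1-\sum_{j\ge2}(j-1)R_jw^j},\qquad Q(w)=\sum_{j\ge2}Q_jw^j=\log C(w).$$
Each $Q_j$ is a nonnegative polynomial in the free cumulants, whereas $3R_4=Q_4-\frac12Q_2^2$. Thus nonnegativity in the $Q_j$ is strictly stronger than nonnegativity in the $R_j$.

For a partition $\mu$, let $l(\mu)$ be its length and $\operatorname{aut}\mu$ the product of the factorials of its multiplicities. If all parts of $\mu$ are at least $2$, put
$$\mathcal R_\mu=\frac1{\operatorname{aut}\mu}\prod_i(\mu_i-1)R_{\mu_i},\qquad \mathcal Q_\mu=\frac1{\operatorname{aut}\mu}\prod_iQ_{\mu_i}.$$
Sums over $\mu$ always run over such partitions. The following structure was predicted by Lassalle and established by Dołęga and Śniady [DŚ12].

**Fact 1.** *For each $g\ge1$ there are symmetric functions $f_g,h_g$ of degree at most $4g-4$, independent of $k$, such that for $n=k+1-2g$*
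$$K_{k,n}=\binom{k+1}3\sum_{|\mu|=n}\big(l(\mu)+2g-2\big)!\,f_g(\mu)\,\mathcal R_\mu=\binom{k+1}3\sum_{|\mu|=n}(2g-1)^{l(\mu)}\,h_g(\mu)\,\mathcal Q_\mu .\tag{1}$$

These equations determine $f_g$ and $h_g$, and $f_1=h_1=\frac14$. The two positivity conjectures of Lassalle [Las08, Conjectures 2 and 7] predict an affirmative answer to the next question.

**Problem 2.** *Do $f_g$ and $h_g$ have positive coefficients in the basis $(\mathbf m_\nu)$ of monomial symmetric functions?*

The theorem of [DFŚ09, DFŚ10] gives the nonnegativity of the values $f_g(\mu)$. It does not give the sign of the coefficients of $f_g$, nor even of the values $h_g(\mu)$. The nonnegativity of these last values is Conjecture 5 of [Las08].

### 1.4. The main result: a positive formula in every genus

Let $\theta=w\frac{d}{dw}$.

**Theorem 3.** *For each $g\ge1$ there are rational numbers $\pi_{a,\kappa}\ge0$, indexed by integers $0\le a\le2g-2$ and partitions $\kappa$ with $|\kappa|\le2g-2$, such that for all $k\ge2g-1$ and $n=k+1-2g$*
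$$K_{k,n}=\binom{k+1}3\sum_{a,\kappa}\pi_{a,\kappa}\;n^a\;[w^n]\;e^{(2g-1)Q(w)}\prod_{i=1}^{l(\kappa)}\theta^{\kappa_i}Q(w).\tag{2}$$
*Moreover, $\pi_{a,\kappa}>0$ whenever $a\ge1$.*

This solves Problem 2.

**Theorem 4.** *Let $g\ge2$. The functions $f_g$ and $h_g$ have no constant term, and in both of them the coefficient of $\mathbf m_\nu$ is strictly positive for every partition $\nu$ with $1\le|\nu|\le4g-4$. Furthermore, for every $k\geq 1$ the polynomial $K_k-R_{k+1}$ is nonnegative in $Q_2,Q_3,\dots$*

### 1.5. Consequences and related results

Theorem 4 contains Kerov's conjecture, and its proof uses neither [Fér09] nor [DFŚ10]. It also gives inequalities between the numbers of factorizations counted in [DFŚ10]. The simplest one is
$$\frac{[R_iR_j]K_k}{(i-1)(j-1)}\ \ge\ \frac{[R_{i+j}]K_k}{i+j-1}\qquad(2\le i<j,\ \ i+j<k).$$

Lassalle settled Problem 2 for $g=2$ and gave computer evidence for $g=3,4$. To our knowledge, his three conjectures cited above were open for general $g$.

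Goulden and Rattan [GR07] conjectured that $K_k-R_{k+1}$ is nonnegative even in the $C_j$, which would imply the last assertion of Theorem 4. This is known for $g\le2$ and for the linear terms [GR07], and for the coefficient of $C_2^2$ [Mar21]. We do not settle that conjecture. Nor do we give a counting interpretation of the numbers $\pi_{a,\kappa}$.

### 1.6. Contents of this article

Section 2 reduces Theorem 3 to a property of the falling factorial, which is proved in Section 3. Section 4 proves the two theorems, and Section 5 works out genus two. The only input from representation theory is the Frobenius formula. All series are formal.

## 2. Ingredients of the proof

### 2.1. Averages over an arithmetic progression

We use Lagrange inversion in the following form. If $\varphi(z)=z+O(z^{-1})$ has compositional inverse $\varphi^{-1}$, then
$$[u^{-m}]\,\varphi^{-1}(u)=-\frac1m\,[z^{-1}]\,\varphi(z)^m\qquad(m\ge1).\tag{3}$$

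Put $t_i=i-\frac{k+1}2$ for $1\le i\le k$, and define
$$\mathbb E\,p(t)=\frac1k\sum_{i=1}^kp(t_i),\qquad P(z)=\prod_{i=1}^k(z-t_i).$$
Let
$$y(s)=s+\sum_{m\ge1}y_ms^{-m}$$
be the compositional inverse of $P(z)^{1/k}=z\exp\big(-\sum_{j\ge1}\mathbb E[t^j]\,z^{-j}/j\big)$. The moment $\mathbb E[t^j]$ is a polynomial in $k$ of degree at most $j$, and it vanishes for odd $j$. By (3), $y_m$ is a polynomial in $k$ of degree at most $m+1$, and it vanishes for even $m$. The change of variable $z=y(s)$ in a residue gives, for every polynomial $p$,
$$\mathbb E\,p(t)=[z^{-1}]\,p(z)\frac{P'(z)}{kP(z)}=[s^0]\,p\big(y(s)\big).\tag{4}$$

**Proposition 5.** *For odd $m$ there is a nonnegative polynomial $\rho_m$ such that*
$$y_m=(k^2-1)\,\rho_m(k-m).$$
*If $m\ge3$, the coefficients of $\rho_m$ in degrees $1,\dots,m-1$ are strictly positive.*

The proof is given in Section 3.

### 2.2. Kerov polynomials and a differential equation

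Let $\ell_1,\ell_2,\dots$ be indeterminates and $L(x)=\sum_{j\ge1}\ell_jx^j/j!$. The conditions
$$\frac{\partial X}{\partial t}=\varepsilon\,e^{L(X)},\qquad \mathbb E X=0\tag{5}$$
determine, order by order, a unique series $X=\sum_{d\ge1}\varepsilon^dX_d(t)$ whose coefficients are polynomials in $t$. We put
$$M_d=\mathbb E\big[t\,X_d(t)\big].$$

**Proposition 6.** *Let $g\ge1$ and $n=k+1-2g\ge0$. After the substitution $\ell_1=1+\theta Q$ and $\ell_j=\theta^jQ$ for $j\ge2$, we have*
$$K_{k,n}=\frac k{2g}\,[w^n]\;C(w)^{2g-1}M_{2g-1}.$$

*Proof.* Let $H$ be the compositional inverse of $Z(u)=u+\sum_{j\ge2}R_ju^{1-j}$. The Frobenius formula, in the form of [Bia03, Theorem 5.1] or [GR07, Theorem 1.2], states that
$$K_k=-\frac1k\,[z^{-1}]\,H(z)H(z-1)\cdots H(z-k+1),\tag{6}$$
where the product is expanded at infinity. As in [GR07], we mark the genus by rescaling the shifts. Let
$$H_\varepsilon(z)=\prod_{i=1}^kH(z-\varepsilon t_i)^{1/k}=z+O(z^{-1}).$$
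Write its inverse as $Z(u)+\zeta$. Then $\zeta$ is a power series in $w=1/u$ and $\varepsilon$ which vanishes at $\varepsilon=0$. The coefficient of $z^{-1}$ is invariant under translations of $z$, so (3), (6) and homogeneity give
$$K_{k,n}=[\varepsilon^{2g}w^k]\,\zeta .\tag{7}$$

Define a series $F(\sigma)$, with $F(0)=0$, by $H(Z-\sigma)=e^{-F(\sigma)}/w$. Put $\gamma=wC(w)$. Since $Z'(u)=1/C(w)$, we have $H'=C(1/H)$ and $\theta Z=-1/\gamma$. Applying $\partial_\sigma$ and $\theta$ to the definition of $F$, we obtain
$$F'=we^FC(we^F)=\gamma\,e^{L(F)},\qquad 1+\theta F=F'/\gamma .$$

Now let $\tilde X=F(\varepsilon t-\zeta)$. The equation $H_\varepsilon(Z+\zeta)=u$ says that $\mathbb E\tilde X=0$, and we have $\partial_t\tilde X=\varepsilon\gamma\,e^{L(\tilde X)}$. Hence $\tilde X=\sum_d(\varepsilon\gamma)^dX_d$. The chain rule also gives
$$\partial_\varepsilon\tilde X=\gamma\,e^{L(\tilde X)}\,(t-\partial_\varepsilon\zeta),\qquad 1+\theta\tilde X=e^{L(\tilde X)}\,(1-\gamma\,\theta\zeta).$$
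The first expression has mean zero. Since $\gamma$ and $\zeta$ do not depend on $t$, it follows that
$$\mathbb E\big[(1+\theta\tilde X)(t-\partial_\varepsilon\zeta)\big]=0 .$$
As $\mathbb Et=\mathbb E\tilde X=0$, this means $\partial_\varepsilon\zeta=\theta\,\mathbb E[t\tilde X]$. Take the coefficient of $\varepsilon^{2g-1}w^k$ and use (7). ∎

### 2.3. Faber polynomials

For the rest of Section 2 we treat $y_1,y_2,\dots$ as indeterminates and *define* $\mathbb E\,p(t)=[s^0]\,p(y(s))$. Equation (5) then defines $X_d$ and $M_d$ over $\mathbb Q[\ell_1,\ell_2,\dots,y_1,y_2,\dots]$. By (4), they specialize to the previous ones.

The next lemma rests on the classical generating function for Faber polynomials and Grunsky coefficients (see [Dur83, Chapter 4]).

**Lemma 7.** *Let $p(t)$ be a polynomial over this ring. If $p_j=[s^j]\,p(y(s))$ is nonnegative for every $j\ge0$, then the whole series $p(y(s))$ is nonnegative.*

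*Proof.* Put $\Phi_0=1$ and define monic polynomials $\Phi_j$ of degree $j$ by
$$\sum_{j\ge1}\Phi_j(t)\,\frac{r^{-j}}j=-\log\frac{y(r)-t}r .$$
We have
$$\frac{y(r)-y(s)}r=\Big(1-\frac sr\Big)\Big(1-\sum_{i,j\ge1}y_{i+j-1}\,r^{-i}s^{-j}\Big).$$
Therefore $\Phi_j(y(s))-s^j$ is a nonnegative series involving only negative powers of $s$. It follows that $p=\sum_{j\geq 0}p_j\Phi_j$, and the claim follows. ∎

### 2.4. Positivity of the solution

The polynomials $X_d(t)$ have negative coefficients, caused by the condition $\mathbb EX=0$. These disappear after the substitution $t=y(s)$.

**Proposition 8.** *For every $d\ge1$, the series $X_d(y(s))$ is nonnegative.*

We write $[\,\cdot\,]_{>0}$, $[\,\cdot\,]_{\ge0}$ and $[\,\cdot\,]_{<0}$ for the parts of a series with the indicated exponents of $s$. The proof splits an exponent into two such parts. This is the Wiener–Hopf factorization familiar from fluctuation theory [Bax60].

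*Proof.* Let $T(x)=\int_0^xe^{-L(x')}dx'=x+O(x^2)$. By (5), $T(X)-\varepsilon t$ does not depend on $t$. Since $\mathbb EX=0$, we can write $X(y(s))=a+b$, where $a$ involves only positive powers of $s$ and $b$ only negative ones. Then
$$\big[T(a+b)\big]_{>0}=\varepsilon s .\tag{8}$$
For our fixed $b$, equation (8) determines $a$ uniquely among series which are divisible by $\varepsilon$ and involve only positive powers of $s$. Indeed, it expresses $[\varepsilon^d]a$ through terms of lower order.

Introduce a variable $\tau$ and define $A(\tau)$, order by order in $\varepsilon$, by
$$\frac{\partial A}{\partial\tau}=\varepsilon s\,\exp\big[L(A+b)\big]_{\ge0},\qquad A(0)=0 .\tag{9}$$
The series $A$ is divisible by $\varepsilon$ and involves only positive powers of $s$. Each $[\varepsilon^d]A$ is a polynomial in $\tau$. Moreover,
$$\frac{\partial}{\partial\tau}T(A+b)=\varepsilon s\,\exp\Big(-\big[L(A+b)\big]_{<0}\Big),$$
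and the only term on the right with a positive power of $s$ is $\varepsilon s$. Since $[T(b)]_{>0}=0$, integration shows that $A(1)$ solves (8). Thus $a=A(1)$.

We conclude by induction on $d$. Suppose that $b$ is nonnegative up to order $\varepsilon^{d-1}$, which is trivial for $d=1$. The recursion (9) contains no subtraction and its right side has a factor $\varepsilon$. So $A$, and hence $a$, is nonnegative up to order $\varepsilon^d$. Lemma 7 applied to $X_d$ shows that $[\varepsilon^d]b$ is nonnegative as well. ∎

**Corollary 9.** *The polynomial $M_d$ is homogeneous of degree $d-1$ in the $\ell_j$, where $\deg\ell_j=j$. It is homogeneous of degree $d+1$ in the $y_m$, where $\deg y_m=m+1$. Both $M_d$ and*
$$M_d-\frac{y_d}d\,[x^{d-1}]\,e^{L(x)}\tag{10}$$
*are nonnegative.*

*Proof.* By induction from (5), $X_d$ is homogeneous of degree $d-1$ in the $\ell_j$, and of degree $d$ in $t$ and the $y_m$ when $\deg t=1$. This gives the homogeneity of $M_d$.

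Let $c_d=[t^d]X_d=[s^d]X_d(y(s))$. Since $M_d=[s^0]\,y(s)X_d(y(s))$, Proposition 8 shows that $c_d$ and $M_d-y_dc_d$ are nonnegative. The terms of top degree in $t$ in (5) show that $c(x)=\sum_dc_dx^d=x+\cdots$ satisfies $c'=e^{L(c)}$. Hence $d\,c_d-[x^{d-1}]e^{L(x)}$ is nonnegative. ∎

## 3. Inverting a root of the falling factorial

In this section we prove Proposition 5. Fix an odd $m$, and let $\mathcal N$ be the set of nonnegative polynomials in $k-m$. It is closed under sums and products, and it contains $k-a$ for every integer $a\le m$.

Since $y_m$ is a polynomial in $k$, we may assume that $k\ge m+2$. All Laurent series in $1/z$ in Sections 3.1 and 3.2 are taken modulo $z^{-m-2}$.

### 3.1. Derivatives of the falling factorial

Put
$$G=\frac{P'}{kP},\qquad e_j=\frac{P^{(j)}}{(k)_j\,P}=z^{-j}+\cdots\qquad(0\le j\le m+1).$$
We shall show that multiplication by $G$ acts positively on the $e_j$.

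Write $x=z-\frac{k-1}2$, so that $P=x(x+1)\cdots(x+k-1)$. Let $\xi$ be a new variable and $\Delta=e^\xi-1$. For $\chi\in\xi^{-1}\mathbb Q[[\xi]]$ define
$$\iota(\chi)=\frac1P\cdot(\chi\Delta)(\partial_z)\left[\frac{(x-1)P}{k+1}\right].$$
The forward difference $\Delta(\partial_z)$ sends $(x-1)P/(k+1)$ to $P$. Therefore
$$\iota(\xi^j)=(k)_j\,e_j\quad(j\ge0),\qquad \iota(\xi\chi)=\iota(\chi)'+kG\,\iota(\chi).\tag{11}$$
In particular, terms of order at least $m+2$ in $\xi$ do not contribute to $\iota$.

Let $v$ be another variable and $\omega=v-1$. Put
$$J(\psi)=\frac v{1-\omega(e^\psi-1)},\qquad \eta(\phi)=\int_{\phi-\xi/2}^{\phi+\xi/2}J(\psi)\,d\psi,\qquad \eta_\pm=\eta(\pm\xi/2).$$
Integration gives $\eta_\pm=\xi\mp\log\big(1-\omega(e^{\pm\xi}-1)\big)$, and so
$$e^{\eta_+}-1=\frac{v\Delta}{1-\omega\Delta},\qquad e^{\eta_-}-1=v\Delta .\tag{12}$$

Finally, let $I$ be the linear functional with $I(v^j)=1/(k-j)$ for $j<k$. By induction on $l$,
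$$I(v^j\omega^l)=\frac{l!}{(k-j)_{l+1}}\qquad(j+l<k).\tag{13}$$
We apply $I$ to series in $\xi$ coefficientwise, after discarding the terms of order at least $m+2$. In every series below, the coefficient of $\xi^i$ has degree at most $i$ in $v$, so this is well defined.

**Lemma 10.** *For $\chi\in\xi^{-1}\mathbb Q[[\xi]]$ we have*
$$-\iota(\chi)'=\iota I\left(\frac{\chi(\eta_+)-\chi(\eta_-)}\omega\right),\tag{14}$$
*and for $\chi\in\mathbb Q[[\xi]]$ we have*
$$G\,\iota(\chi)=\iota I\left(\int_{-\xi/2}^{\xi/2}\chi\big(\eta(\phi)\big)\,d\phi\right).\tag{15}$$

*Proof.* It suffices to prove (14) for $\chi=\Delta^j$ with $-1\le j\le m+1$. We have $\iota(\Delta^j)=(k)_j\,\varphi_j$, where $\varphi_j=\Gamma(x)/\Gamma(x+j)$ and $(k)_{-1}=1/(k+1)$. The operator $\nabla=1-e^{\partial_z}$ satisfies $\nabla\varphi_j=j\varphi_{j+1}$. Since $-\partial_z=-\log(1-\nabla)$,
$$-\varphi_j'=\sum_{l\ge1}\frac{j(j+1)\cdots(j+l-1)}l\,\varphi_{j+l}.$$
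On the other hand, by (12),
$$\frac{\chi(\eta_+)-\chi(\eta_-)}\omega=\sum_{l\ge1}\frac{j(j+1)\cdots(j+l-1)}{l!}\,v^j\omega^{l-1}\Delta^{j+l}.$$
Applying $\iota I$ and using (13) and $(k)_{j+l}=(k)_j(k-j)_l$, we get (14).

Let $\Psi$ be the integral in (15). A direct computation gives $\omega v\,\partial_vJ=\partial_\psi J$, so $\omega v\,\partial_v\eta=\partial_\phi\eta$. Hence
$$v\,\partial_v\Psi=\frac{\chi(\eta_+)-\chi(\eta_-)}\omega,\qquad \Psi|_{v=1}=\xi\chi .$$
The definition of $I$ gives $kI(\Psi)=\Psi|_{v=1}+I(v\,\partial_v\Psi)$. By (14) and (11),
$$k\,\iota I(\Psi)=\iota(\xi\chi)-\iota(\chi)'=kG\,\iota(\chi).\qquad∎$$

### 3.2. Two positive expansions

For $j,l\ge0$ and $j+l<i\le m+1$, equations (11) and (13) give
$$\iota I(v^j\omega^l\xi^i)=(k)_j\;l!\,(k-j-l-1)_{i-j-l-1}\;e_i .\tag{16}$$
The last falling factorial belongs to $\mathcal N$, because each of its factors is $k-a$ with $a\le i-1\le m$.

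**Lemma 11.** *For $1\le j\le m$ we have*
$$G\,e_j=e_{j+1}+\sum_{i=j+2}^{m+1}G_{j,i}\,e_i\qquad\text{with }G_{j,i}\in\mathcal N .$$
*If $m\ge3$, the coefficients of $(k-m)^0,\dots,(k-m)^{m-2}$ in $G_{1,m+1}$ are strictly positive.*

*Proof.* We have $J=v\sum_{l\geq 0}\omega^l(e^\psi-1)^l$. The integral of $\psi^a$ over $[\phi-\xi/2,\phi+\xi/2]$ is $\xi$ times a nonnegative homogeneous polynomial of degree $a$ in $\phi$ and $\xi$. Integration over $\phi\in[-\xi/2,\xi/2]$ also preserves nonnegativity. Thus
$$\int_{-\xi/2}^{\xi/2}\eta(\phi)^j\,d\phi=v^j\Big(\xi^{j+1}+\sum_{i\ge j+2}\ \sum_{l=0}^{i-j-1}c_{j,i,l}\,\omega^l\xi^i\Big)$$
with rational numbers $c_{j,i,l}\ge0$. The first claim follows from (15) and (16).

Denote the integral for $j=1$ by $V$. It satisfies
$$\partial_\xi V=\eta_++\eta_-,\qquad \partial_\xi^2V=J(\xi)+J(-\xi).\tag{17}$$
As $m$ is odd, $c_{1,m+1,l}=\frac2{m(m+1)}[\xi^{m-1}]\Delta^l$, which is positive for $1\le l\le m-1$. By (16), this term contributes to $G_{1,m+1}$ an element of $\mathcal N$ of degree exactly $m-1-l$. ∎

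We also need (14) for $\chi=1/\xi$, where it reads
$$\iota(1/\xi)'=\iota I(U),\qquad U=\frac1\omega\Big(\frac1{\eta_-}-\frac1{\eta_+}\Big).\tag{18}$$

**Lemma 12.** *We have $U=\frac1v+\frac1{12}V+v^2\Omega$, where $\Omega$ is a nonnegative series involving only monomials $\omega^l\xi^i$ with $0\le l\le i-3$.*

*Proof.* Since $\eta_\pm=v\xi\,(1\pm\omega\xi/2+\cdots)$, the series $U$ begins with the constant term $1/v$. Put
$$S(\xi)=e^\xi-2+e^{-\xi},\qquad B(\xi)=\frac{S(\xi)}{\xi^2}=1+\frac{\xi^2}{12}+\frac{\xi^4}{360}+\cdots .$$
By (12), the difference $\frac1{e^{\eta_\pm}-1}-\frac1{v\Delta}$ does not depend on $\xi$. Differentiating, we find $\partial_\xi\eta_\pm=S(\eta_\pm)/(vS(\xi))$. The explicit formulas for $\eta_\pm$ also give $\eta_+-\eta_-=-\log\big(1-\omega vS(\xi)\big)$. Therefore
$$\partial_\xi U=\frac{B(\eta_+)-B(\eta_-)}{\omega vS(\xi)}=\frac{B(\eta_+)-B(\eta_-)}{\eta_+-\eta_-}\cdot\sum_{r\ge0}\frac{\big(\omega vS(\xi)\big)^r}{r+1}.\tag{19}$$

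Since $\eta_-(\xi)=-\eta_+(-\xi)$, we have $\eta_\pm=\alpha\pm\beta$, where $\alpha$ and $\beta$ are the odd and even parts of $\eta_+$ in $\xi$. Each of them is $v$ times a nonnegative series in $\omega,\xi$. For $j\ge1$, the quotient $(\eta_+^{2j}-\eta_-^{2j})/(\eta_+-\eta_-)$ is a nonnegative homogeneous polynomial of degree $2j-1$ in $\alpha,\beta$.

Expand (19) as a sum over $j\ge1$ and $r\ge0$. The term with $j=1$ and $r=0$ equals $\frac1{12}\partial_\xi V$, by (17). Every other term is $v^2$ times a nonnegative series in $\omega,\xi$. In each term the coefficient of $\xi^{i-1}$ has degree at most $i-1$ in $v$, which gives the bound $l\le i-3$ after integration in $\xi$. ∎

### 3.3. Proof of Proposition 5

Let $\mathcal F(\varphi)=[z^{-1}]\,P^{m/k}\varphi$. This depends only on $\varphi$ modulo $z^{-m-2}$. Put $E_i=\mathcal F(e_i)$. Then $E_{m+1}=1$, and $E_0=-my_m$ by (3). A derivative has no residue, so $\mathcal F(\varphi')=-m\,\mathcal F(G\varphi)$. Together with (11), this gives
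$$\mathcal F\big(\iota(\xi\chi)\big)=(k-m)\,\mathcal F\big(G\,\iota(\chi)\big)=-\frac{k-m}m\,\mathcal F\big(\iota(\chi)'\big).\tag{20}$$

Take first $\chi=\xi^j$ with $1\le j\le m-1$. By Lemma 11, the first equality in (20) becomes
$$(m-j)\,E_{j+1}=(k-m)\sum_{i=j+2}^{m+1}G_{j,i}\,E_i .\tag{21}$$
By descending induction, $E_2,\dots,E_{m+1}\in\mathcal N$.

Now take $\chi=1/\xi$. By (18) and (20),
$$mE_0=-(k-m)\,\mathcal F\iota I(U).$$
We evaluate the three terms of Lemma 12.

- The definition of $I$ gives $\mathcal F\iota I(1/v)=E_0/(k+1)$.
- Equations (15) and (20) for $\chi=\xi$ give $(k-m)\,\mathcal F\iota I(V)=k(k-1)E_2$.
- Equation (16) for $j=2$ gives $\mathcal F\iota I(v^2\Omega)=k(k-1)W$ for some $W\in\mathcal N$.

Since $m+\frac{k-m}{k+1}=\frac{k(m+1)}{k+1}$, solving for $E_0$ yields
$$m(m+1)\,y_m=(k^2-1)\Big(\frac{E_2}{12}+(k-m)W\Big).\tag{22}$$
The last factor lies in $\mathcal N$, which proves the first claim. For $m\ge3$, equation (21) shows that $E_2-\frac{k-m}{m-1}G_{1,m+1}\in\mathcal N$. The strict positivity then follows from Lemma 11. ∎

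## 4. Proof of the main result

### 4.1. Proof of Theorem 3

Put $d=2g-1$, so that $k=n+d$. By Corollary 9, $M_d$ is nonnegative, it involves only those $y_m$ with $m\le d$, and each of its monomials contains at least one of them.

Substitute the actual values of the $y_m$. They vanish for even $m$, and for odd $m$ Proposition 5 gives $y_m=(k^2-1)\,\rho_m(n+d-m)$. Both $\rho_m(n+d-m)$ and $k^2-1=(n+d-1)(n+d+1)$ are nonnegative polynomials in $n$. Substitute also $\ell_1=1+x_1$ and $\ell_j=x_j$ for $j\ge2$. Then
$$\Pi_g=\frac{3\,M_d}{g\,(k^2-1)}=\sum_{a,\kappa}\pi_{a,\kappa}\;n^a\,x_{\kappa_1}x_{\kappa_2}\cdots\tag{23}$$
is a nonnegative polynomial. The homogeneity of $M_d$ and the bound $\deg_ky_m\le m+1$ give $a\le d-1$ and $|\kappa|\le d-1$. Formula (2) is now Proposition 6.

Let $g\ge2$. By (10), $\Pi_g$ dominates coefficientwise the polynomial
$$\frac3{gd}\,\rho_d(n)\;[x^{d-1}]\exp\Big(x+\sum_{j\ge1}x_j\frac{x^j}{j!}\Big).$$
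The last factor contains every monomial $x_{\kappa_1}x_{\kappa_2}\cdots$ with $|\kappa|\le d-1$. By Proposition 5, $\rho_d(n)$ contains every $n^a$ with $1\le a\le d-1$. Hence $\pi_{a,\kappa}>0$ for $a\ge1$. ∎

### 4.2. Proof of Theorem 4

The nonnegativity of $K_k-R_{k+1}$ in the $Q_j$ is immediate from (2). Keep the notation $d=2g-1$.

To find the coefficient of $\mathcal Q_\mu$ in (2), apply $\partial_{Q_{\mu_1}}\partial_{Q_{\mu_2}}\cdots$ at $Q=0$. Exactly one derivative must fall on each factor $\theta^{\kappa_i}Q$, which produces $\operatorname{aut}\kappa\cdot\mathbf m_\kappa(\mu)$. The remaining derivatives fall on the exponential and produce $d^{\,l(\mu)-l(\kappa)}$. As $n=\mathbf m_1(\mu)$, comparison with (1) gives
$$h_g=\sum_{a,\kappa}\frac{\pi_{a,\kappa}\operatorname{aut}\kappa}{d^{\,l(\kappa)}}\;\mathbf m_1^a\,\mathbf m_\kappa .\tag{24}$$

For $f_g$, put $D=\sum_{j\geq 2}(j-1)R_jw^j$ and $\beta_j=C\,\theta^jD$. Then $\theta Q=\beta_1$ and $\theta\beta_j=\beta_{j+1}+\beta_1\beta_j$. So $\theta^jQ-\beta_j$ is a nonnegative polynomial in the $\beta_i$, homogeneous of degree $j$ when $\deg\beta_i=i$. Thus (2) also holds with $\beta_{\kappa_i}$ in place of $\theta^{\kappa_i}Q$ and with new coefficients $\pi'_{a,\kappa}\ge\pi_{a,\kappa}$, indexed by the same set.

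With $p=l(\kappa)$, we have $C^d\prod_i\beta_{\kappa_i}=(1-D)^{-d-p}\prod_i\theta^{\kappa_i}D$. The same differentiation argument shows that the coefficient of $\mathcal R_\mu w^{|\mu|}$ in this series is
$$\operatorname{aut}\kappa\cdot\mathbf m_\kappa(\mu)\;\frac{(d+l(\mu)-1)!}{(d+p-1)!}.$$
Consequently
$$f_g=\sum_{a,\kappa}\frac{\pi'_{a,\kappa}\operatorname{aut}\kappa}{(d+l(\kappa)-1)!}\;\mathbf m_1^a\,\mathbf m_\kappa .\tag{25}$$

Every summand of (24) and (25) is nonnegative in the monomial basis. Let $g\ge2$ and $1\le|\nu|\le4g-4$. Put $a=\min(|\nu|,2g-2)$ and obtain $\kappa$ by removing $a$ boxes from $\nu$. Then $|\kappa|\le2g-2$ and $\pi_{a,\kappa}>0$, and $\mathbf m_\nu$ occurs in $\mathbf m_1^a\mathbf m_\kappa$. So $\mathbf m_\nu$ has a strictly positive coefficient in both functions.

Finally, $K_k$ has no constant term, by (6). The case $n=0$ of (2) therefore gives $\pi'_{0,\emptyset}=\pi_{0,\emptyset}=0$ for $g\ge2$. ∎

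## 5. Toy example: genus two

Here $k=n+3$. Formula (22) gives
$$y_1=\frac{k^2-1}{24},\qquad y_3=\frac{(k^2-1)(k^2-9)}{1920}.$$
By (4), $\mathbb Et^2=2y_1$ and $\mathbb Et^4=4y_3+6y_1^2$. Solving (5), we find
$$X_1=t,\qquad X_2=\ell_1\Big(\frac{t^2}2-y_1\Big),\qquad X_3=\ell_1^2\Big(\frac{t^3}3-y_1t\Big)+\ell_2\frac{t^3}6 .$$
The negative term cancels in $M_3$, as Corollary 9 requires:
$$M_3=\tfrac43\,\ell_1^2\,y_3+\ell_2\big(\tfrac23\,y_3+y_1^2\big).$$
Hence
$$960\,\Pi_2=(n^2+6n)(1+x_1)^2+(3n^2+18n+20)\,x_2 .$$
For $k=5$ and $k=7$, formula (2) gives the known values
$$K_{5,2}=8Q_2=8R_2,\qquad K_{7,4}=\tfrac{469}3Q_4+\tfrac{875}6Q_2^2=469R_4+224R_2^2 .$$
Formula (24) gives
$$\begin{aligned}8640\,h_2={}&9\mathbf m_4+20\mathbf m_{31}+22\mathbf m_{22}+28\mathbf m_{211}+24\mathbf m_{1111}\\&+60\mathbf m_3+84\mathbf m_{21}+72\mathbf m_{111}+105\mathbf m_2+90\mathbf m_{11}+54\mathbf m_1,\end{aligned}$$
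in agreement with [Las08, Theorem 2].
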